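\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\spec}{\mathrm{spec}\,}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}

\title{Inaudible singularities on flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constant term in the heat trace of a flat surface records one number about its corners, cone points or
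Aharonov--Bohm solenoids. We show that the singularities themselves cannot be heard. On every flat torus there is an
Aharonov--Bohm Hamiltonian with eight solenoids which has the same spectrum, at every quasimomentum, as one with six.
There are isospectral translation surfaces, each with two components, one having four cone points of angle $8\pi$ and
the other ten of angle $4\pi$, and there are similar examples with corners. For flat bundles of arbitrary rank on tori,
the constant heat coefficient is, up to a factor, the only continuous additive function of the fluxes which the
spectrum determines. All of this comes from a new source of isospectrality, in which eigenfunctions are convolved
rather than transplanted.
\end{abstract}

\section{Introduction}
Let $T=\CC/\Lambda$ be a flat torus. By a \emph{flat bundle} on $T$ we mean a Hermitian vector bundle $V$ with a flat
unitary connection, defined outside a finite set of punctures. Write the eigenvalues of the monodromy around a puncture
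as $e^{2\pi i\alpha}$, $0\le\alpha<1$. The nonzero $\alpha$, counted with multiplicity, are the \emph{fluxes} of $V$
at that point. Let $\Delta_V\geq 0$ be the Friedrichs extension of the connection Laplacian. When $V$ has rank one, this
is the Aharonov--Bohm Hamiltonian with an infinitely thin solenoid at each puncture. Its spectrum with multiplicities,
$\spec V$, is discrete, and as $t\searrow0$,
\begin{equation}
\Tr e^{-t\Delta_V}=\frac{(\mathrm{rank}\,V)\,|T|}{4\pi t}-\frac12\sum_{\text{fluxes}}\alpha(1-\alpha)+\calO(t^\infty).
\label{eq:heat}
\end{equation}

The constant term here is a form of the heat trace anomaly studied by Mazzeo and Rowlett \cite{MR}. If $M\to T$ is a
branched cover with the pulled back metric, then functions on $M$ are sections of a flat bundle on $T$. A cone point of
angle $2\pi n$ carries the fluxes $1/n,\dots,(n-1)/n$, and so contributes $\frac1{12}(\frac1n-n)$ to \eqref{eq:heat}.
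This is twice the familiar contribution
\begin{equation}
\frac{\pi^2-\theta^2}{24\pi\theta}
\label{eq:corner}
\end{equation}
of a corner of angle $\theta=\pi n$, for which see \cite{K}, \cite{BS}.

The heat expansion thus gives a single number about the singularities, and one would like to know how much more the
whole spectrum gives. Much of the evidence suggests that it gives everything. Lu and Rowlett \cite{LR} and
Nursultanov, Rowlett and Sher \cite{NRS} showed that the presence of corners can be heard, under a hypothesis on the
topology. In constant nonzero curvature the heat coefficients determine all the angles of a geodesic polygon \cite{U},
and the spectrum of an orientable hyperbolic orbisurface determines its cone points \cite{DS}. There are also positive
inverse results for magnetic fields and Aharonov--Bohm fluxes on tori and annuli \cite{Gui}, \cite{ER}.

Nor can the standard source of isospectral surfaces change the singularities. In Sunada's construction \cite{Su},
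\cite{GWW}, the two spaces push forward to isomorphic flat bundles on a common base, so their local monodromies agree.
Doyle and Rossetti \cite{DR} did find isospectral disconnected flat $2$-orbifolds with different cone points; see
\cite{RSW} for orbifolds of higher dimension. But an orbifold point can be removed locally by the method of images. It
does not diffract waves, and eigenfunctions contain only integer powers of the distance to it. A solenoid or a branch
point does diffract, and its fluxes can be read off from the fractional powers in the eigenfunctions.

Our first result is that the number and strength of these diffractive singularities are nevertheless inaudible. Let
$T[2]=\frac12\Lambda/\Lambda$, and regard each unitary character of $\Lambda$ as a flat line bundle without punctures.

\begin{theorem}
Let $T$ be any flat torus, let $p\in T$ with $2p\notin T[2]$, and let $0<\alpha<\frac12$. Let $V$ be any flat line
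bundle with the eight fluxes
\[
\alpha\ \text{ at the points of } p+T[2],\qquad \tfrac12-\alpha\ \text{ at the points of } -p+T[2].
\]
Then there is a flat line bundle $L$ on $T$ with exactly the six fluxes
\[
\tfrac12\ \text{ at the points of } T[2],\qquad 2\alpha\ \text{ at } 2p,\qquad 1-2\alpha\ \text{ at } -2p,
\]
such that $\spec(V\otimes\chi)=\spec(L\otimes\chi)$ for every unitary character $\chi$ of $\Lambda$.
\label{th:solenoids}
\end{theorem}

For instance, eight solenoids of flux $\frac14$ sound the same as six of flux $\frac12$. Since $\chi$ is arbitrary,
the two corresponding periodic operators in the plane have identical band functions. The theorem is a special case of
a general identity, which is our main result.

\begin{theorem}
Let $E$ be a flat line bundle on a flat torus, with fluxes $\alpha_1,\dots,\alpha_d$ at distinct points
$p_1,\dots,p_d$. Suppose that $d\ge3$ and $\sum\alpha_j=1$. Then there is a flat bundle $F$ of rank $d-2$ on the same
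torus, canonically attached to $E$, whose fluxes are
\[
\alpha_i+\alpha_j\ \text{ at }\ p_i+p_j,\qquad 1\le i<j\le d,
\]
and whose spectrum consists of exactly $d-2$ copies of $\spec E$.
\label{th:main}
\end{theorem}

No symmetry or genericity is assumed of the $p_j$, and the sums $p_i+p_j$ need not be distinct. There are enough of
these identities to rule out every additive invariant except the anomaly itself.

\begin{cor}
Let $g:(0,1)\to\RR$ be continuous, and suppose that $\sum_{\mathrm{fluxes}}g(\alpha)$ takes the same value on any two
isospectral flat bundles on $T$. Then $g(\alpha)$ is a constant multiple of $\alpha(1-\alpha)$.
\label{co:only}
\end{cor}

There is also a consequence for the ordinary Laplacian on functions. A branched cover of a flat torus is a translation
surface, and we give it the Friedrichs Laplacian.

\begin{theorem}
There are connected translation surfaces $M_1,M_3,M_4,M_7$, of genus $1,3,4,7$, such that $M_7\sqcup M_1$ and
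$M_3\sqcup M_4$ are isospectral. The first has four cone points, each of angle $8\pi$, and the second has ten, each of
angle $4\pi$.

There are also two compact flat surfaces with piecewise geodesic boundary, each with two components and no interior
singularities, which have the same Dirichlet spectrum and the same Neumann spectrum. One has four corners, each of
angle $4\pi$, and the other has ten, each of angle $2\pi$.
\label{th:surfaces}
\end{theorem}

\begin{remark}
The two closed surfaces have Euler characteristics $-12$ and $-10$. Their constant heat coefficients are
$\frac4{12}(\frac14-4)$ and $\frac{10}{12}(\frac12-2)$, and both of these equal $-\frac54$.
\end{remark}

The bundle $F$ is an exterior square of $E$ with respect to convolution on the group $T$. We obtain its eigenfunctions
by convolving an eigenfunction of $E$ with a singular solution of the same equation, and then antisymmetrizing. The
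result is bounded, because convolution adds the exponents at the punctures. This shows that $\spec F$ contains $d-2$
copies of $\spec E$. The anomaly then finishes the proof: the constant terms in \eqref{eq:heat} agree, so not even one
eigenvalue can be left over.

Several ingredients are borrowed. Convolution of local systems was developed by Katz \cite{Ka}, and on abelian
varieties by Kr\"amer and Weissauer \cite{KW}. The unitary structure on $F$ is that of Deligne and Mostow \cite{DM}. The
study of multivalued solutions of the Helmholtz equation through the action of $\del$ and $\dbar$ on their Bessel
expansions goes back to Sato, Miwa and Jimbo \cite{SMJ}, and exterior powers occur in the related theory of the $tt^*$
equations \cite{Gue}. We also use the factorization of Aharonov and Casher \cite{AC}. As far as we know, convolution has
not been used before to produce isospectral Laplacians.

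The local analysis is collected in \S 2. In \S 3 we construct $F$ and prove Theorems \ref{th:main} and
\ref{th:solenoids} and Corollary \ref{co:only}. Theorem \ref{th:surfaces} is proved in \S 4, and \S 5 describes what
the method leaves open.

\section{Preliminaries}
Four tools are needed: the expansion of a solution at a puncture, formula \eqref{eq:heat}, a local convolution product,
and the twisted cohomology of a punctured sphere.

\subsection{Solutions near a puncture}
In a parallel frame, $\Delta_V=-4\del\dbar$, where $\del=\del_z$ and $\dbar=\del_{\bar z}$. Both $\del$ and $\dbar$
act globally on sections of $V$. The form domain $\calH(V)$ of $\Delta_V$ is the closure, in the Sobolev norm of order
one, of the smooth sections which vanish near the punctures. Fix $\lambda>0$. By a \emph{solution} we mean a smooth
section satisfying $4\del\dbar u+\lambda u=0$ away from the punctures, with no condition imposed at them.

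Near a puncture, with coordinate $z=re^{i\phi}$, the bundle is an orthogonal sum of flat line bundles. The sections of
a summand with flux $\alpha$ are the functions with $u(r,\phi+2\pi)=e^{2\pi i\alpha}u(r,\phi)$; this fixes our sign
convention. For $\nu\in\RR\setminus\ZZ$, set
\[
h_\nu(z)=\sum_{k=0}^\infty\frac{(-\lambda/4)^k\,z^{\nu+k}\bar z^{k}}{k!\,\Gamma(\nu+k+1)}
=\Big(\frac2{\sqrt\lambda}\Big)^{\nu}J_\nu(\sqrt\lambda\,r)\,e^{i\nu\phi}.
\]
Then $\del h_\nu=h_{\nu-1}$ and $\dbar h_\nu=-\frac\lambda4h_{\nu+1}$. The solutions with angular dependence
$e^{i\nu\phi}$ are spanned by $h_\nu$ and $\bar h_{-\nu}$. Hence the Fourier series of a solution with flux
$\alpha\in(0,1)$ takes the form
\[
u=\sum_{n\in\ZZ}a_nh_{\alpha+n}+\sum_{n\in\ZZ}b_n\bar h_{1-\alpha+n}.
\]
Call $u$ \emph{tame} if only finitely many terms with $n<0$ occur. The series then converges with all derivatives on
compact subsets of a punctured disc, and we record it in the formal Laurent series
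\[
a(u)=\sum a_n\zeta^n,\qquad b(u)=\sum b_n\zeta^n .
\]
Derivatives of tame solutions are tame, and
\begin{equation}
\begin{aligned}
a(\del u)&=\zeta^{-1}a(u), &\qquad b(\del u)&=-\tfrac\lambda4\,\zeta\, b(u),\\
a(\dbar u)&=-\tfrac\lambda4\,\zeta\, a(u), & b(\dbar u)&=\zeta^{-1}b(u).
\end{aligned}
\label{eq:shift}
\end{equation}

\begin{lemma}
For a solution $u$ with flux $\alpha\in(0,1)$ near $0$, the following are equivalent: $u$ is bounded near $0$; $u$
agrees near $0$ with an element of the form domain; $a_n=b_n=0$ for all $n<0$. For any flat bundle $V$, the
$\lambda$-eigenspace of $\Delta_V$ is the space of bounded solutions.
\label{le:bounded}
\end{lemma}
\begin{proof}
Boundedness, and square integrability of the gradient, pass to each Fourier mode. A term with $n<0$ behaves like a
negative power of $r$ and has neither property. Conversely, $h_\nu=z^\nu\Gamma(\nu+1)^{-1}(1+\calO(r^2))$ uniformly in
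$\nu>0$. If only $n\geq0$ occurs, convergence on one small circle therefore gives $u=\calO(r^\delta)$ and
$\nabla u=\calO(r^{\delta-1})$, where $\delta=\min(\alpha,1-\alpha)$. Such a function is approximated in the Sobolev
norm by cutting it off near $0$. On a summand with trivial monodromy, each of the first two conditions says that the
singularity is removable. The last statement follows, since the eigenfunctions are the solutions which lie in
$\calH(V)$.
\end{proof}

\subsection{The heat trace}
Formula \eqref{eq:heat} is well known in the physics literature, see e.g.\ \cite{CGO}. We recall the derivation, because
the exact value of the constant is essential below.

By the Feynman--Kac formula, the heat kernel $H^V(t,z,z)$ is the integral of the holonomy of $V$ over Brownian loops at
$z$; these loops almost surely miss the punctures. So $H^V$ is dominated by the scalar heat kernel. Moreover, up to a
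uniform error $\calO(t^\infty)$, it depends only on the restriction of $V$ to a disc of fixed radius about $z$. It is
therefore enough to treat a single flux $\alpha$ in the plane. There, with $\rho=r^2/2t$, separation of variables gives
\[
H(t,z,z)=\frac{e^{-\rho}}{4\pi t}\sum_{n\in\ZZ}I_{|n+\alpha|}(\rho).
\]
Insert Schl\"afli's formula
\[
I_\nu(\rho)=\frac1\pi\int_0^\pi e^{\rho\cos\phi}\cos\nu\phi\,d\phi-\frac{\sin\pi\nu}\pi\int_0^\infty e^{-\rho\cosh y-\nu y}\,dy.
\]
The first terms sum to $e^\rho$ by Fourier inversion, and the second terms form two geometric series. Thus
\[
H(t,z,z)=\frac1{4\pi t}\left(1-\frac{\sin\pi\alpha}{\pi}\int_\RR e^{-\rho(1+\cosh y)}\frac{e^{\alpha y}}{1+e^y}\,dy\right).
\]
The correction to $1/4\pi t$ has integral $\calO(t^\infty)$ outside any fixed disc about $0$. Since
$2\pi r\,dr=2\pi t\,d\rho$, its integral over the plane is
\[
-\frac{\sin\pi\alpha}{2\pi}\int_\RR\frac{e^{\alpha y}\,dy}{(1+e^y)(1+\cosh y)}
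=-\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac{x^\alpha\,dx}{(1+x)^3}=-\frac{\alpha(1-\alpha)}2 .
\]
This proves \eqref{eq:heat}.

\subsection{Local convolution}
For two solutions $u,v$ and a parameter $s$, consider the following one-form in the complex variable $x$:
\[
\Theta_s(u,v)=(\del u)(x)\,v(s-x)\,dx-u(x)\,(\dbar v)(s-x)\,d\bar x .
\]
Because $u$ and $v$ solve the same equation, $\Theta_s(u,v)$ is closed; this is Green's identity. Applying $\del$ or
$\dbar$ in the variable $s$ amounts to applying it to $v$. With $\iota_s(x)=s-x$, direct computation also gives
\begin{align}
\Theta_s(\del u,v)-\Theta_s(u,\del v)&=d\big[(\del u)(x)\,v(s-x)\big],\label{eq:exact1}\\
\Theta_s(\dbar u,v)-\Theta_s(u,\dbar v)&=-d\big[u(x)\,(\dbar v)(s-x)\big],\label{eq:exact2}\\
\Theta_s(v,u)+\iota_s^*\Theta_s(u,v)&=d\big[v(x)\,u(s-x)\big].\label{eq:swap}
\end{align}

Now let $u,v$ be tame solutions near $0$ with fluxes $\alpha,\beta>0$, where $\alpha+\beta<1$, and let $s\ne0$ be
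small. Then $\Theta_s(u,v)$ lives on a disc $D$ punctured at $0$ and $s$. It takes values in a flat line bundle with
fluxes $\alpha$ and $\beta$ at these points. A nontrivial flat line bundle on a circle has no cohomology. So a closed
one-form with values in this bundle has a unique primitive $\Phi_0$ on a punctured neighbourhood of $0$, and a unique
primitive $\Phi_s$ on a punctured neighbourhood of $s$.

Continue both primitives along the segment $(0,s)$, on which we choose the branches $\arg x=\arg(s-x)=\arg s$. The
constant $\Phi_0-\Phi_s$ is the \emph{regularized integral} of the form from $0$ to $s$. By Mayer--Vietoris, it
identifies the twisted cohomology group $H^1(D\setminus\{0,s\})$ with $\CC$. It is the integral over a compact twisted
cycle, made of a subsegment and of small circles about $0$ and $s$ with weights $(e^{2\pi i\alpha}-1)^{-1}$ and
$-(e^{2\pi i\beta}-1)^{-1}$. For a bounded form it equals the ordinary integral.

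Define $(u*v)(s)$ to be the regularized integral of $\Theta_s(u,v)$. The cycle can be held fixed while $s$ varies
slightly. Hence $u*v$ is a solution, with flux $\alpha+\beta$, and \eqref{eq:exact1} and \eqref{eq:exact2} give
\begin{equation}
\del(u*v)=\del u*v=u*\del v,\qquad \dbar(u*v)=\dbar u*v=u*\dbar v.
\label{eq:derive}
\end{equation}

\begin{prop}
The solution $u*v$ is tame, and
\[
a(u*v)=a(u)\,a(v),\qquad b(u*v)=-\zeta\,b(u)\,b(v).
\]
\label{pr:local}
\end{prop}
\begin{proof}
We claim that, whenever the two factors have fluxes $\alpha$ and $\beta$,
\begin{equation}
h_\mu*h_\nu=h_{\mu+\nu},\qquad \bar h_\mu*\bar h_\nu=-\bar h_{\mu+\nu},\qquad h_\mu*\bar h_\nu=0,\qquad\bar h_\mu*h_\nu=0.
\label{eq:table}
\end{equation}
By \eqref{eq:derive}, either index can be lowered by differentiation, so we may assume $\mu,\nu>1$. Each convolution is
then an ordinary integral, of size $\calO(|s|^{\mu+\nu})$. Rotating $x$ and $s$ together shows that it has a single
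angular frequency $\kappa=\pm\mu\pm\nu$. It is therefore a combination of $h_\kappa$ and $\bar h_{-\kappa}$.

In the two mixed cases $|\kappa|<\mu+\nu$, so this combination vanishes. In the first case it is a multiple of
$h_{\mu+\nu}$, with leading term
\[
\int_0^s\frac{x^{\mu-1}}{\Gamma(\mu)}\,\frac{(s-x)^\nu}{\Gamma(\nu+1)}\,dx=\frac{s^{\mu+\nu}}{\Gamma(\mu+\nu+1)} .
\]
In the second case the leading term comes from the $d\bar x$ part of $\Theta_s$, and is minus the conjugate of this.
This proves \eqref{eq:table}.

Since the cycle is compact, the expansions of $u$ and $v$ may be convolved term by term. The factor $\zeta$ arises
because
\[
(1-\alpha+n)+(1-\beta+m)=1-(\alpha+\beta)+(n+m+1).\qedhere
\]
\end{proof}

That factor is the key to the construction. It means that $u*v$ is bounded when $u$ is bounded and the only singular
term in $v$ is a multiple of $\bar h_{-\beta}$.

\subsection{Twisted cohomology of the sphere}
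The next lemma is a special case of \cite[\S 2]{DM}.

\begin{lemma}
Let $\calL$ be a flat unitary line bundle on a Riemann sphere with $d\geq3$ punctures $q_j$. Suppose that its fluxes
$\alpha_j\in(0,1)$ have sum $1$. Then the first cohomology of the punctured sphere with coefficients in $\calL$ has
dimension $d-2$, and its Hermitian intersection form is positive definite.
\label{le:DM}
\end{lemma}
\begin{proof}
The groups $H^0$ and $H^2$ vanish, so the Euler characteristic gives the dimension. Since all local monodromies are
nontrivial, cohomology with compact supports maps isomorphically to ordinary cohomology. The intersection form is
$i\int\omega\wedge\bar\omega'$, computed with a compactly supported representative $\omega$.

Take a coordinate $\xi$ in which all $q_j$ are finite. The forms
\[
\xi^k\prod_j(\xi-q_j)^{\alpha_j-1}\,d\xi,\qquad 0\le k\le d-3,
\]
take values in $\calL$, are holomorphic at $\infty$, and are square integrable. Their primitives near $q_j$ are
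$\calO(|\xi-q_j|^{\alpha_j})$. By Stokes' theorem, subtracting the differentials of cut off primitives does not change
their pairings. So on the span of these $d-2$ forms the intersection form is the $L^2$ inner product. In particular
their classes are a basis.
\end{proof}

\section{Proofs of main theorems}
Let $E$ be as in Theorem \ref{th:main}, let $T$ be the torus on which it lives, and put $P=\{p_1,\dots,p_d\}$. For a
solution $u$ of $E$, write $u_j(z)=u(p_j+z)$, using a fixed parallel frame near $p_j$. We call $u$ tame if every $u_j$
is tame. In that case $a(u)$ and $b(u)$ denote the vectors with components $a(u_j)$ and $b(u_j)$.

\subsection{The exterior square}
For $s\in T\setminus(P+P)$, let $T_s$ be $T$ with the $2d$ points of $P\cup(s-P)$ removed. Let $\calE_s$ be the flat
line bundle on $T_s$ whose fibre at $x$ is $E_x\otimes E_{s-x}$. The involution $\iota_s$ lifts to $\calE_s$ by
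exchanging the factors, and this lift is the identity over the four fixed points. So $\calE_s$ descends to a flat line
bundle $\calL_s$ on the sphere $\Sigma_s=T/\iota_s$. Its only punctures are the images $q_j$ of the $p_j$, and its flux
at $q_j$ is $\alpha_j$. Define
\[
F_s=H^1\big(\Sigma_s\setminus\{q_1,\dots,q_d\};\calL_s\big)=H^1(T_s;\calE_s)^{\iota_s}.
\]

The surfaces $T_s$ are the fibres of the addition map $(T\setminus P)^2\to T$. This map is a locally trivial fibration
over $T\setminus(P+P)$, compatibly with the exchange of factors. Hence the spaces $F_s$ form a vector bundle $F$ with a
flat connection, the Gauss--Manin connection. The intersection form is topological, and therefore parallel. By Lemma
\ref{le:DM}, $F$ is a flat unitary bundle of rank $d-2$.

If $u$ and $v$ are solutions of $E$, then $\Theta_s(u,v)$ is a closed form with values in $\calE_s$. Set
\[
(u\wedge v)(s)=\big[\Theta_s(u,v)-\Theta_s(v,u)\big].
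\]
By \eqref{eq:swap} this is also the class of $\Theta_s(u,v)+\iota_s^*\Theta_s(u,v)$, so it lies in $F_s$. Its
components in a parallel frame are integrals over twisted cycles, which can be held fixed locally in $s$. The
integrands satisfy the Helmholtz equation in $s$, so $u\wedge v$ is a solution of $F$.

\begin{prop}
Near $s_0\in P+P$, the bundle $F$ is the direct sum of a trivial flat bundle and of flat line bundles $N_{ij}$, one for
each pair $i<j$ with $p_i+p_j=s_0$. The flux of $N_{ij}$ is $\alpha_i+\alpha_j$. If $u$ and $v$ are tame, the component
of $u\wedge v$ in the trivial summand is smooth at $s_0$, and its component in $N_{ij}$ is
\[
(u_i*v_j-v_i*u_j)(s-s_0).
\]
\label{pr:F}
\end{prop}
\begin{proof}
Choose a branch of $s/2$ near $s_0$ and use the coordinate $y=x-s/2$. The involution becomes $y\mapsto-y$, so the sphere
$\Sigma$ no longer depends on $s$. Its punctures $q_j$ are the images of $p_j-s/2$. At $s=s_0$, two punctures $q_i$ and
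$q_j$ with $i\ne j$ meet exactly when $p_i+p_j=s_0$. Such pairs are disjoint. They do not meet at a branch point of
$T\to\Sigma$, because $2p_i=s_0=p_i+p_j$ would force $p_i=p_j$.

Take small disjoint discs in $\Sigma$ about the limiting positions of the punctures, and let $K$ be the complement of
their interiors. For $s$ near $s_0$, each disc contains either one puncture or one of the above pairs; call the latter
discs $D_{ij}$. Since $d\ge3$, we have $0<\alpha_i+\alpha_j<1$. So $\calL_s$ is nontrivial on every boundary circle, and
neither these circles nor the once-punctured discs carry any cohomology. By Mayer--Vietoris, restriction gives a
parallel isomorphism
\[
F_s\cong H^1(K;\calL_s)\oplus\bigoplus H^1\big(D_{ij}\setminus\{q_i,q_j\};\calL_s\big).
\]

Over the preimage of $K$, the points $s/2\pm y$ stay away from $P$ for all $s$ near $s_0$, including $s_0$ itself. So
the first summand extends as a flat bundle across $s_0$, and the corresponding component of $u\wedge v$ extends smoothly.

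The disc $D_{ij}$ lifts to a disc in $T$ on which $x$ is near $p_i$ and $s-x$ is near $p_j$. This is the situation of
\S 2.3. The regularized integral identifies this summand with a line bundle of flux $\alpha_i+\alpha_j$, and it sends the
class of $\Theta_s(u,v)$ to $(u_i*v_j)(s-s_0)$.
\end{proof}

Thus $F$ has the fluxes stated in Theorem \ref{th:main}. Parallel sections have constant length, so $u\wedge v$ is
bounded if and only if all the functions $u_i*v_j-v_i*u_j$, $i<j$, are bounded.

\subsection{The eigenspaces of $E$}
A zero mode of $\Delta_E$ would be parallel, so all eigenvalues of $\Delta_E$ are positive. Fix one of them, $\lambda$,
with eigenspace $U$ of dimension $m$. For $u\in U$, let $Au\in\CC^d$ be the constant term of the power series $a(u)$.
The hypothesis $\sum\alpha_j=1$ now enters a second time.

\begin{lemma}
The map $A$ has rank at most one. Moreover, there is a subspace $C\subset\CC^d$ of dimension at least $d-1$ such that,
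for each $c\in C$, some tame solution $v$ of $E$ satisfies
\begin{equation}
a(v)=\calO(1),\qquad b(v)=c\,\zeta^{-1}+\calO(1).
\label{eq:v}
\end{equation}
Here $\calO(\zeta^k)$ denotes a formal series containing no power of $\zeta$ below $\zeta^k$.
\label{le:rank}
\end{lemma}
\begin{proof}
Let $D$ be the operator $\del$ on $L^2(E)$ with its maximal domain $\calD$, derivatives being taken on $T\setminus P$.
Its adjoint $D^*$ is the closure of $-\dbar$ on $\calC_0^\infty(T\setminus P;E)$. On that space
$4\|\dbar f\|^2=4\|\del f\|^2=\|\nabla f\|^2$. Hence $D^*$ has domain $\calH(E)\subset\calD$, and $4DD^*=\Delta_E$. By
polar decomposition, $4D^*D$ is unitarily equivalent to the direct sum of $\Delta_E$ and the zero operator on $\ker D$.

We claim that $\dim\ker D\le1$. If $0\ne f\in\ker D$, then $\bar f$ is holomorphic. Being square integrable, it equals
$z^{k_j-\alpha_j}$ times a nonvanishing holomorphic function near $p_j$, for some integer $k_j\ge0$. Apply the residue
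theorem to $d\bar f/\bar f$. It shows that $\sum k_j$ plus the number of zeros of $\bar f$ on $T\setminus P$ equals
$\sum\alpha_j=1$. The ratio of two such $\bar f$ is therefore an elliptic function with at most one pole, counted with
multiplicity, and so is constant.

Consider the Hermitian form
\[
Q(f,f')=4\langle\del f,\del f'\rangle-\lambda\langle f,f'\rangle
\]
on $\calD$. Let $W$ be the span of the eigenfunctions of $\Delta_E$ with eigenvalue less than $\lambda$. By the claim and
the min-max principle for $4D^*D$,
\begin{equation}
Q\ \text{is not negative definite on any subspace of dimension}\ \dim W+2.
\label{eq:index}
\end{equation}
Note that $Q$ is negative definite on $W$, and that $U$ is $Q$-orthogonal to all of $\calH(E)$.

Let $g_j=\psi_j\bar h_{-\alpha_j}$, where $\psi_j$ is a cutoff function equal to $1$ near $p_j$ and supported in a small
disc. This is square integrable and $\del g_j$ is bounded, so $g_j\in\calD$. For $u\in U$, the integrand of $Q(u,g_j)$
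is $4\dbar(\bar g_j\,\del u)$. Near $p_j$,
\[
\bar g_j\,\del u=\frac{(Au)_j}{\Gamma(\alpha_j)\Gamma(1-\alpha_j)}\,\frac1z+\calO(1),
\]
so Stokes' theorem gives
\begin{equation}
Q(u,g_j)=-4\sin(\pi\alpha_j)\,(Au)_j.
\label{eq:pairing}
\end{equation}

Suppose that $A$ had rank at least two. By \eqref{eq:pairing}, there would be $u^1,u^2\in U$ and combinations $g^1,g^2$
of the $g_j$ with $Q(u^k,g^l)=\delta_{kl}$. Adding elements of $W$ to the $g^l$ does not change these pairings, and
we do so to make the $g^l$ $Q$-orthogonal to $W$. For real $R$, the vectors $g^l-Ru^l$ are then $Q$-orthogonal to $W$, and
\[
Q(g^k-Ru^k,\,g^l-Ru^l)=Q(g^k,g^l)-2R\,\delta_{kl}.
\]
For large $R$ this contradicts \eqref{eq:index}. So $A$ has rank at most one.

Finally, let $C$ be the set of $c\in\CC^d$ for which $g=\sum c_jg_j$ is $Q$-orthogonal to $U$. By \eqref{eq:pairing},
$\dim C\ge d-1$. For $c\in C$, the Fredholm alternative provides $f\in\calH(E)$ such that $v=g+f$ is $Q$-orthogonal to
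$\calH(E)$. Thus $v$ is a solution. Near each $p_j$ the function $g$ is a solution, hence so is $f$, and Lemma
\ref{le:bounded} gives \eqref{eq:v}.
\end{proof}

\begin{lemma}
There is $u\in U$ such that $u,\del u,\dots,\del^{m-1}u$ all lie in $U$, and $b(u)\ne0$.
\label{le:cyclic}
\end{lemma}
\begin{proof}
Let $U_k=\{u\in U: a(u)=\calO(\zeta^k)\}$, so that $U_0=U$. By \eqref{eq:shift} and Lemma \ref{le:bounded}, $\del^j$
maps $U_k$ into $U$ for $j\le k$. The kernel of $A\del^k$ on $U_k$ is $U_{k+1}$. Lemma \ref{le:rank} then gives
$\dim U_k/U_{k+1}\le1$, so $U_{m-1}$ contains some $u\ne0$.

Suppose that $b(u)=0$. Then $a(u)\ne0$, since $u$ is real analytic on $T\setminus P$. By \eqref{eq:shift}, the solutions
$\dbar^ku$, $k\geq 0$, are all bounded and are linearly independent. This is impossible, because $U$ is finite
dimensional.
\end{proof}

\subsection{Comparison of the spectra}

\begin{proof}[Proof of Theorem \ref{th:main}]
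Keep $\lambda$, $U$ and $m$ as above, and take $u$ from Lemma \ref{le:cyclic}. Write
$b(u)=c^0\zeta^e+\calO(\zeta^{e+1})$, where $e\ge0$ and $0\ne c^0\in\CC^d$. Since $\dim C\ge d-1$, there are
$c^1,\dots,c^{d-2}\in C$ such that $c^0,c^1,\dots,c^{d-2}$ are linearly independent. Let $v^1,\dots,v^{d-2}$ be
corresponding solutions as in \eqref{eq:v}, and put
\[
w_{kl}=(\del^ku)\wedge v^l,\qquad 0\le k\le m-1,\quad 1\le l\le d-2.
\]

We compute the component of $w_{kl}$ in $N_{ij}$ using Propositions \ref{pr:F} and \ref{pr:local}. Its $a$-series is
$\calO(1)$, since this holds for both $\del^ku$ and $v^l$. By \eqref{eq:shift}, its $b$-series is
\begin{equation}
-\big(-\tfrac\lambda4\big)^k\,\big(c^0_ic^l_j-c^l_ic^0_j\big)\,\zeta^{e+k}+\calO(\zeta^{e+k+1}).
\label{eq:lead}
\end{equation}
No negative powers occur. So $w_{kl}$ is bounded, and it lies in the $\lambda$-eigenspace of $\Delta_F$.

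Suppose that $\sum\gamma_{kl}w_{kl}=0$ is a nontrivial relation, and let $k$ be the least index for which some
$\gamma_{kl}\ne0$. Taking the coefficient of $\zeta^{e+k}$ in \eqref{eq:lead}, for all $i<j$, gives
$c^0\wedge\sum_l\gamma_{kl}c^l=0$. This contradicts the choice of the $c^l$. The $w_{kl}$ are therefore independent.
Writing $m_E$ and $m_F$ for the eigenvalue multiplicities, we have shown that
\[
m_F(\lambda)-(d-2)\,m_E(\lambda)\ge0\qquad\text{for every }\lambda\ge0.
\]

Now apply \eqref{eq:heat} to $F$ and to $d-2$ copies of $E$. The ranks agree. So do the constant terms, since
$\sum\alpha_j=1$ implies
\begin{align*}
\sum_{i<j}(\alpha_i+\alpha_j)(1-\alpha_i-\alpha_j)&=(d-1)-\Big(1+(d-2)\sum_j\alpha_j^2\Big)\\
&=(d-2)\sum_j\alpha_j(1-\alpha_j).
\end{align*}
Hence
\[
\sum_{\lambda}\big(m_F(\lambda)-(d-2)\,m_E(\lambda)\big)e^{-t\lambda}\longrightarrow0\qquad\text{as }t\searrow0.
\]
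All the coefficients in this sum are nonnegative, so they all vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:solenoids}]
Write $\Lambda=2\omega_1\ZZ+2\omega_2\ZZ$ and $\beta=\frac12-\alpha$. Let $\Lambda'=\omega_1\ZZ+2\omega_2\ZZ$ and
$T'=\CC/\Lambda'$, and let $\pr:T\to T'$ be the double cover. We use twice that pushing forward along a finite
Riemannian covering does not change the spectrum of a flat bundle.

Since $2p\notin T[2]$, the points
\[
p_1=p,\qquad p_2=p+\omega_2,\qquad p_3=-p,\qquad p_4=-p+\omega_2
\]
of $T'$ are distinct. Give them the fluxes $\alpha,\alpha,\beta,\beta$, which have sum $1$. Flat line bundles with
prescribed fluxes exist whenever the sum of the fluxes is an integer, and any two differ by a character of the lattice.
Every character of $\Lambda$ extends to $\Lambda'$. Hence $V=\pr^*E$ for some flat line bundle $E$ on $T'$ with these four
fluxes. Let $F$ be the bundle of rank two attached to $E$ by Theorem \ref{th:main}.

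\smallskip
\noindent\emph{Step 1: $\spec V=\spec F$.}
We have $\pr_*V=E\oplus(E\otimes\eta)$, where $\eta$ is the character of $\Lambda'$ with kernel $\Lambda$. The translate
of $E$ by $\omega_2$ has the same fluxes as $E$, so it differs from $E$ by a character. The value of that character at
$\ell\in\Lambda'$ is the holonomy of $E$ around a parallelogram with sides $\ell$ and $\omega_2$. For $\ell=2\omega_2$
the parallelogram is degenerate, and for $\ell=\omega_1$ it encloses flux $\alpha+\beta=\frac12$. So the character is
$\eta$, and $E\otimes\eta$ is a translate of $E$. Thus $\spec V$ consists of two copies of $\spec E$, and equals
$\spec F$.

\smallskip
\noindent\emph{Step 2: $F$ is the push-forward of a line bundle on $T$.}
Translation by $\omega_2$ commutes with $\iota_s$. It induces a holomorphic involution $\tau$ of $\Sigma_s$, which
exchanges $q_1$ with $q_2$ and $q_3$ with $q_4$. The two fixed points of $\tau$ are the solutions $x\in T'$ of
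$2x=s+\omega_2$, taken modulo $\omega_2$. Such an $x$ is an element of $\CC/\frac12\Lambda$, and we label it by
$z=2x\in T$. The pairs consisting of $s$ and a fixed point therefore form the double cover
\[
\pr':T\to T',\qquad \pr'(z)=z+\omega_2.
\]

A flat line bundle on a punctured sphere is determined by its fluxes, so $\tau$ lifts to $\calL_s$, uniquely up to a
scalar. Let $\tau_z$ be the lift which is the identity over the fixed point labelled $z$. It is an involution, and it
acts by some sign $\epsilon$ over the other fixed point, labelled $z'=z+\omega_1$. The quotient of $\calL_s$ by $\tau_z$
is a flat line bundle on the punctured sphere $\Sigma_s/\tau$, with local monodromies $e^{2\pi i\alpha}$,
$e^{2\pi i\beta}$ and $\epsilon$. Their product is $1$, so $\epsilon=-1$. Hence $\tau_{z'}=-\tau_z$.

Let $L_z\subset F_{\pr'(z)}$ be the $(-1)$-eigenspace of $\tau_z$ acting on cohomology. These spaces form a parallel
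subbundle $L$ of $\pr'^*F$, and $F_s=L_z\oplus L_{z'}$. Since the punctured torus $T$ is connected, $L$ has rank one.
Thus $F=\pr'_*L$, and $\spec L=\spec F$.

\smallskip
\noindent\emph{Step 3: the fluxes of $L$.}
The fluxes of $F$ at a point are those of $L$ at its two preimages, so $L$ has six fluxes in all. In $T'$ we have
$p_1+p_3=p_2+p_4=0$ and $p_1+p_4=p_2+p_3=\omega_2$. So $F$ has fluxes $\frac12,\frac12$ at each of $0$ and $\omega_2$,
and $L$ has flux $\frac12$ at each point of $T[2]$.

For $z$ near $2p$, the point $s=\pr'(z)$ is near $p_1+p_2$, and the fixed point labelled $z$ lies in the disc $D_{12}$
from the proof of Proposition \ref{pr:F}. We may choose the system of discs there to be $\tau$-invariant. The
$\tau_z$-invariant part of the summand $N_{12}$ is the cohomology of $D_{12}/\tau$ with one puncture, of flux $\alpha$.
This cohomology is zero. So $L=N_{12}$ near $2p$, and $L$ has flux $2\alpha$ there. In the same way $L=N_{34}$ near
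$-2p$, with flux $2\beta=1-2\alpha$.

\smallskip
Finally, let $\chi$ be a character of $\Lambda$, and extend it to $\Lambda'$. There is a natural identification
$\chi_x\otimes\chi_{s-x}=\chi_s$, which is invariant under exchange of the factors. So replacing $E$ by $E\otimes\chi$
replaces $V$, $F$ and $L$ by their tensor products with $\chi$. Hence $\spec(V\otimes\chi)=\spec(L\otimes\chi)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:only}]
A line bundle with fluxes $x,y,1-x-y$ is isospectral to its complex conjugate. So $k(x)=g(x)-g(1-x)$ satisfies
$k(x+y)=k(x)+k(y)$ for $x+y<1$. It is continuous and vanishes at $\frac12$, hence $k=0$.

Now apply Theorem \ref{th:main} with $d=4$ and fluxes $x,y,w,1-x-y-w$. It says that $F$ is isospectral to $E\oplus E$.
Using $g(x)=g(1-x)$, we obtain
\[
g(x+y)+g(x+w)+g(y+w)=g(x)+g(y)+g(w)+g(x+y+w).
\]
This means that the symmetric continuous function $B(x,y)=g(x+y)-g(x)-g(y)$ is additive in $y$. Hence $B(x,y)=-2cxy$ for
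a constant $c$. Then $g(x)+cx^2$ is additive, hence linear, and the symmetry of $g$ gives $g(x)=cx(1-x)$.
\end{proof}

\section{Cone points and corners}
To prove Theorem \ref{th:surfaces}, we take $\alpha=\frac14$ and realize $E$ and $L$ inside the function spaces of
branched covers. We keep the notation from the proof of Theorem \ref{th:solenoids}, and write $+$ for the union of
spectra with multiplicity.

Let $\wp$ and $\wp_0$ be the Weierstrass functions of $T$ and $T'$. The even function
\[
f(z)=\big(\wp_0(z)-\wp_0(p)\big)\big(\wp_0(z)-\wp_0(p+\omega_2)\big)
\]
on $T'$ has simple zeros at $p_1,\dots,p_4$ and a pole of order four at $0$. Let $M_7$ and $M_3$ be the compact Riemann
surfaces of $y^4=f(z)$ and $w^2=f(z)$, with the metric $|dz|^2$. Each has four cone points, of angle $8\pi$ and $4\pi$
respectively. By the Riemann--Hurwitz formula, their genera are $7$ and $3$.

Let $E$ be the flat line bundle with the monodromy of $f^{1/4}$; its four fluxes equal $\frac14$. Decomposing under the
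deck group of $M_7$ gives
\begin{equation}
L^2(M_7)=L^2(M_3)\oplus L^2(E)\oplus L^2(\bar E).
\label{eq:M7}
\end{equation}
This decomposition respects the Friedrichs Laplacians, so $\spec M_7=\spec M_3+2\,\spec E$.

Let $L$ be the line bundle on $T$ constructed from $E$ in \S 3. Then $\spec L=2\,\spec E$, and $L$ has flux $\frac12$ at
the six points of $T[2]\cup\{\pm2p\}$. We must check that its entire holonomy lies in $\{\pm1\}$. Since $f$ is even, $E$
is isomorphic to its pullback under $x\mapsto-x$. Such an isomorphism carries $\calL_s$ to $\calL_{-s}$. By the
uniqueness of the normalized lifts, it carries $\tau_z$ to $\tau_{-z}$. So $L$ is isomorphic to its pullback under
$z\mapsto-z$.

The same is true of the bundle $L_0$ which has the monodromy of the square root of the odd function
$\wp'(z)(\wp(z)-\wp(2p))$. This bundle has the same fluxes as $L$. Hence $L=L_0\otimes\chi$ for a character with
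$\chi=\chi^{-1}$. The three nontrivial such characters are the monodromies of $\sqrt{\wp-e_j}$, where $e_1,e_2,e_3$ are
the values of $\wp$ at the half periods. So $L$ is the nontrivial summand of the double cover $M_4\to T$ given by
\begin{equation}
y^2=\wp'(z)\big(\wp(z)-\wp(2p)\big)\,k(z),
\label{eq:M4}
\end{equation}
where $k$ is one of $1,\ \wp-e_1,\ \wp-e_2,\ \wp-e_3$. This surface has six cone points of angle $4\pi$, and genus $4$.

With $M_1=T$, we now have $\spec M_4=\spec M_1+2\,\spec E$. Therefore
\[
\spec M_7+\spec M_1=\spec M_3+\spec M_4,
\]
which is the first assertion of Theorem \ref{th:surfaces}.

For the second assertion, take $\omega_1$ and $p$ real and $\omega_2$ imaginary. All the equations above then have real
coefficients, so complex conjugation of the variables is an isometric involution $\sigma$ of each $M_g$. Every cone
point is the unique point above a fixed point of conjugation on $T$ or $T'$, and so is fixed by $\sigma$. Hence
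$\Omega_g=M_g/\sigma$ is a flat surface with piecewise geodesic boundary and no interior singularity. Each cone point
becomes a corner of half the angle. The Dirichlet and Neumann spectra of $\Omega_g$ are the spectra of $M_g$ on
$\sigma$-odd and $\sigma$-even functions.

On $M_7$, conjugation by $\sigma$ inverts the deck transformations, so $\sigma$ exchanges the last two summands of
\eqref{eq:M7}. Together they contribute one copy of $\spec E$ to each parity.

On $M_4$, the right side of \eqref{eq:M4} is odd, so $R(z,y)=(-z,iy)$ is an isometry. The map $\sigma R\sigma$ is $R$
composed with the deck transformation. Thus $R$ anticommutes with $\sigma$ on the summand $L^2(L)$, and exchanges its
even and odd parts. So this summand also contributes one copy of $\spec E$ to each parity.

It follows that $\Omega_7\sqcup\Omega_1$ and $\Omega_3\sqcup\Omega_4$ are isospectral for either boundary condition. The
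first has four corners of angle $4\pi$, and the second has ten of angle $2\pi$. On both, the terms \eqref{eq:corner} add
up to $-\frac58$. Theorem \ref{th:surfaces} is proved. \qed

\section{Connected surfaces and other questions}
The operators in Theorems \ref{th:solenoids} and \ref{th:main} live on a single connected torus. The surfaces in Theorem
\ref{th:surfaces}, like the orbifolds of \cite{DR}, are disconnected. The reason is that functions can be multiplied: a
cover whose function space contains the sections of $E$ also contains those of $E^2$, and $M_3$ has to be added on the
other side to balance them. We do not know whether two connected isospectral translation surfaces must have the same cone
angles. Our corner angles are also at least $2\pi$, so these examples do not decide whether the angles of a polygon in the
plane can be heard.

It is natural to ask for higher exterior powers in Theorem \ref{th:main}. We expect, but have not proved, that for
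$2<k<d-1$ the $k$th one is a flat bundle of rank $\binom{d-2}{k-1}$, whose fluxes are the sums of $k$ distinct
$\alpha_j$ and whose spectrum consists of $\binom{d-2}{k-1}$ copies of $\spec E$. More broadly, one would like to know
all the linear relations among the spectra of flat bundles on tori. Theorem \ref{th:main} shows that they are not
generated by isometries, complex conjugation and push-forward along coverings, since each of those operations preserves
the number of fluxes.

\end{document}
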